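\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbf{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\del}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Threshold for Global Stability]{On the Threshold for Global Stability of Lifschitz-Slyozov-Wagner like equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

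\begin{abstract}
We study the large time behavior of a class of transport equations, introduced by Conlon and Niethammer, which contains the Lifschitz-Slyozov-Wagner (LSW) system with compactly supported data. Their theorem on weak (time averaged) global asymptotic stability is shown to hold for the whole class, for subcritical and critical data, with none of their additional hypotheses. We then determine when the time average can be removed. Strong global asymptotic stability holds for every equation of the class if and only if the parameter $\beta_0\in(0,1]$ of the initial data is at most $1/2$. Above this threshold there are equations for which generic perturbations of the self-similar solution never converge. For critical and nearly critical data this can happen even under all the hypotheses of Conlon and Niethammer.
\end{abstract}

\maketitle

\section{Introduction.}
In the mean field theory of coarsening due to Lifschitz, Slyozov and Wagner (LSW) \cite{ls,w}, a cluster of volume $x$ grows at the rate $(x/L(t))^{1/3}-1$, where $L(t)$ adjusts itself so that the total volume stays fixed. If the initial volumes are bounded, one can measure volume in units of the largest volume and use the logarithm of the largest volume as time \cite{np}. The rescaled number $w(x,t)$ of clusters larger than $x$ then satisfies
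\begin{gather}
\frac{\pa w(x,t)}{\pa t}+[\phi(x)-\kappa(t)\psi(x)]\frac{\pa w(x,t)}{\pa x}=w(x,t),\quad 0\le x<1,\ t\ge0, \label{A1}\\
\int_0^1w(x,t)\,dx=1,\quad t\ge 0, \label{B1}
\end{gather}
with $\phi(x)=x^{1/3}-x$ and $\psi(x)=1-x^{1/3}$. Conlon and Niethammer \cite{cn} studied this system for general $\phi,\psi\in C[0,1]\cap C^2(0,1]$ such that
\begin{align}
&\phi \text{ is concave},\quad \phi(0)=\phi(1)=0,\quad -1<\phi'(1)<0, \label{D1}\\
&\psi \text{ is convex},\quad \psi(1)=0,\quad \psi'(1)<0,\quad \psi''(1)-\phi''(1)>0. \label{E1}
\end{align}
These are our standing assumptions. The initial data $w_0$ is always continuous and non-increasing on $[0,1]$, positive on $[0,1)$, and zero at $x=1$. A solution consists of a positive continuous function $\kappa(\cdot)$ and the function $w$ obtained from $w_0$ by the method of characteristics, subject to (\ref{B1}). Differentiation of (\ref{B1}) gives $\kappa(t)\cA[w(\cdot,t)]=\cB[w(\cdot,t)]$, where
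\be \label{F1}
\cA[w]=\psi(0)w(0)+\int_0^1\psi' w\,dx,\qquad \cB[w]=\int_0^1(1+\phi')w\,dx .
\ee

Self-similar coarsening corresponds to time independent solutions. There is one for each $\theta\ge0$, namely
\be \label{G1}
\kappa_*=\frac{\theta+|\phi'(1)|}{|\psi'(1)|},\qquad w_*(x)=w_*(0)e^{-a(x)},\qquad a(x)=\int_0^x\frac{dx'}{\kappa_*\psi(x')-\phi(x')} .
\ee
If $\theta>0$ then $w_*$ vanishes at $x=1$ like $(1-x)^{1/\theta}$, and if $\theta=0$ it vanishes to infinite order. The value of $\theta$ relevant to given data is determined by the behavior of $w_0$ near $x=1$. In \cite{c,cn} this is measured by the {\it beta function}
\be \label{M1}
\beta(x,t)=-\frac{\pa w(x,t)/\pa x}{w(x,t)^2}\int_x^1w(x',t)\,dx' ,
\ee
and it is assumed that $w_0$ has a density and
\be \label{U1}
\lim_{x\ra1}\beta(x,0)=\beta_0\in(0,1] .
\ee
In this case one puts $\theta=1/\beta_0-1$. The data is called {\it subcritical} if $\beta_0<1$ and {\it critical} if $\beta_0=1$. Subcritical data is {\it regularly varying} with exponent $p=1/\theta$, which means that $w_0(1-\la z)/w_0(1-z)\ra\la^p$ as $z\ra0$, for all $\la>0$.

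The main result of \cite{cn} (Theorems 1.1 and 1.3 there) is {\it weak} global asymptotic stability: if (\ref{U1}) holds then $\kappa(\cdot)$ stays between two positive constants, and
\be \label{J1}
\lim_{T\ra\infty}\frac1T\int_0^T\kappa(t)\,dt=\kappa_* .
\ee
It is proved under further hypotheses. For subcritical data these are
\be \label{O1}
\phi,\psi\in C^3(0,1],\qquad \phi'''\ge0,\qquad \psi'''\le0 .
\ee
For critical data one needs (\ref{O1}) together with the condition that
\be \label{Y1}
\phi'(x)+\phi'(1)-\phi(x)[\psi'(x)+\psi'(1)]/\psi(x)\quad\text{decreases in } x .
\ee
In addition either $\phi(x)/x\ra\infty$ as $x\ra0$, or else $\phi,\psi\in C^2[0,1]$ and
\be \label{X1}
\beta(x,0)\le1\quad\text{for all $x$ close to }1 .
\ee

{\it Strong} asymptotic stability, by which we mean $\kappa(t)\ra\kappa_*$ and $w(\cdot,t)\ra w_*$, has been obtained for special coefficients. For the LSW system Niethammer and Pego \cite{np} showed that regular variation is necessary for convergence when $\theta>0$, and conjectured that it is sufficient. Niethammer and Vel\'azquez \cite{nv1,nv2} proved local results for all $\theta\ge0$ and a global result for large $\theta$. A linear model was treated by Carr and Penrose \cite{cp}, and quadratic $\phi,\psi$ in \cite{cn}. Conlon and Dabkowski \cite{cd} later proved strong global stability for subcritical data with continuous beta function, for a subclass of coefficients which includes $\phi=x^\al-x$, $\psi=1-x^\al$, $0<\al<1$. These results suggest that (\ref{O1})--(\ref{X1}) should be unnecessary, and that the average in (\ref{J1}) should be removable. We show that the first expectation is correct, and that the second is correct for the whole class exactly when $\beta_0\le1/2$.

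Let us say that $w_0$ has {\it index} $\theta\ge0$ if there is a positive $r\in C^1[0,1)$ with
\be \label{H1}
\lim_{x\ra1}r(x)=0,\qquad \lim_{x\ra1}r'(x)=-\theta,\qquad \sup_{0\le x<1}\Big|\log w_0(x)+\int_0^x\frac{dx'}{r(x')}\Big|<\infty .
\ee
By Lemma 2.3 this covers all data satisfying (\ref{U1}), all regularly varying data, and all data of Gumbel type. It is unaffected by multiplying $w_0$ by a function which oscillates between two positive constants.

\begin{theorem}
Let $w$ be a solution of (\ref{A1}), (\ref{B1}) with coefficients satisfying (\ref{D1}), (\ref{E1}). If $w_0$ has index $\theta\ge0$, in particular if (\ref{U1}) holds, then there are constants $C_1,C_2>0$ such that $C_1\le\kappa(t)\le C_2$ for $t\ge0$, and
\be \label{K1}
\lim_{T\ra\infty}\ \sup_{t\ge0}\Big|\frac1T\int_t^{t+T}\kappa(s)\,ds-\kappa_*\Big|=0 .
\ee
For arbitrary initial data and $\theta>0$, the limit (\ref{J1}) holds if and only if
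\be \label{L1}
\lim_{x\ra1}\frac{\log w_0(x)}{\log(1-x)}=\frac1\theta .
\ee
\end{theorem}

In particular $\inf\kappa(\cdot)>0$ for critical data whose beta function oscillates about $1$, a case left open in the remark following Proposition 4.2 of \cite{cn}. The proof, in \S2 and \S3, treats all $\theta\ge0$ together. It starts from the change of variables in \S6 of \cite{cn}. The convexity properties which (\ref{O1}), (\ref{Y1}) supply there are replaced by a distortion estimate for the flow. This estimate is first proved at certain record times, and mass conservation then shows that the gaps between record times are bounded.

In \S4 we remove the average when $\theta\ge|\phi'(1)|$.

\begin{theorem}
Let $w$ be a solution of (\ref{A1}), (\ref{B1}) with coefficients satisfying (\ref{D1}), (\ref{E1}). Assume $w_0$ is regularly varying with exponent $1/\theta$, where $\theta\ge|\phi'(1)|$. Then
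\be \label{N1}
\lim_{t\ra\infty}\kappa(t)=\kappa_*,\qquad \lim_{t\ra\infty}\|w(\cdot,t)-w_*\|_\infty=0 .
\ee
If (\ref{U1}) holds, then also $\beta(\cdot,t)$ converges uniformly to the beta function of $w_*$.
\end{theorem}

The condition $\theta\ge|\phi'(1)|$ is optimal. To state this, let $\cU$ be the closed ball of radius $1/2$ in the Banach space of functions $b\in C^1[0,\infty)$ with norm $\sup_a e^a(|b(a)|+|b'(a)|)$. To each $b\in\cU$ we associate the initial data
\be \label{P1}
w_0(x)=Z_b^{-1}w_*(x)\exp[-b(a(x))],
\ee
where the constant $Z_b$ is fixed by (\ref{B1}). These data are asymptotic to a multiple of $w_*$ as $x\ra1$. If $\phi,\psi\in C^2[0,1]$ they satisfy (\ref{U1}) with $\beta_0=1/(1+\theta)$ as well as (\ref{X1}), and they generate unique global solutions (Lemma 5.1). We call $w_*$ {\it generically unstable} if there is $\ve>0$ such that
\be \label{Q1}
\limsup_{t\ra\infty}|\kappa(t)-\kappa_*|\ge\ve\quad\text{for all $b$ in a dense $G_\del$ subset of }\cU .
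\ee
By Theorem 1.1 and (\ref{F1}), for these data $\kappa(t)$ has no limit and $w(\cdot,t)$ has no uniform limit. Unlike the examples of \cite{np}, they have no irregularity at the edge of the support.

\begin{theorem}
Let $0<\theta<\varrho<1$, and let $\psi\in C^2[0,1]$ be convex with $\psi(1)=0$, $\psi'(1)<0$. Then there exists $\phi\in C^\infty[0,1]$ with $\phi'(1)=-\varrho$ such that (\ref{D1}), (\ref{E1}) hold and $w_*$ is generically unstable.
\end{theorem}

The next theorem covers the critical case. It also shows that the time average cannot be dropped from either Theorem 1.1 or Theorem 1.3 of \cite{cn}.

\begin{theorem}
Let $0<\varrho<1$ and $\psi(x)=1-x$. Then there exist $\theta_0>0$ and a polynomial $\phi$ with $\phi'(1)=-\varrho$ such that (\ref{D1}), (\ref{E1}), (\ref{O1}), (\ref{Y1}) hold, and $w_*$ is generically unstable for every $\theta\in[0,\theta_0]$.
\end{theorem}

Theorems 1.2--1.4 combine to give the exact threshold.

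\begin{corollary}
Let $0<\beta_0\le1$ and $0<\varrho<1$. Then (\ref{N1}) holds for all coefficients satisfying (\ref{D1}), (\ref{E1}) with $\phi'(1)=-\varrho$, and all data satisfying (\ref{U1}), if and only if $\beta_0\le1/(1+\varrho)$. It holds for the whole class (\ref{D1}), (\ref{E1}) if and only if $\beta_0\le1/2$.
\end{corollary}

The instability comes from delayed feedback. A change in $\kappa$ alters the spacing of the large clusters, and this acts on $\kappa$ again when those clusters reach $x=0$. A mechanism of this kind, described by the Laplace transform of a response kernel, has been discussed heuristically for Ostwald ripening by Wilkinson \cite{wil}. In \S5 we prove that a zero of such a transform in the strip $0<\Re\la<1$ implies (\ref{Q1}). In \S6 we construct coefficients for which there is such a zero.

\section{The Characteristic Flow}
Multiplying $\psi$ by a constant and dividing $\kappa$ by it, we assume from now on that $\psi'(1)=-1$. We write $\kappa_0=|\phi'(1)|\in(0,1)$, so that $\kappa_*=\kappa_0+\theta$. Define
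\be \label{A2}
y=\int_0^x\frac{dx'}{\psi(x')},\quad W(y,t)=w(x,t),\quad H(y)=\kappa_0-\frac{\phi(x)}{\psi(x)},\quad g(y)=-H'(y),
\ee
and denote the inverse of $x\ra y(x)$ by $x(y)$. Since $1/\psi(x)-1/(1-x)$ is bounded, $(1-x)e^{y}$ has a positive limit as $x\ra1$.

\begin{lem}
The function $H$ is continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, with $H(0)=\kappa_0$ and $g>0$. There are $c_1,c_2>0$ such that $c_1\le e^yH(y)\le c_2$. As $y\ra\infty$ one has $g/H\ra1$ and $g'/g\ra-1$. If $\phi,\psi\in C^2[0,1]$ then $g/H$ and $g'/g$ are bounded on $[0,\infty)$.
\end{lem}
\begin{proof}
Let $\ga=\kappa_0\psi''(1)-\phi''(1)$, which is positive by (\ref{D1}), (\ref{E1}). Taylor's theorem gives $H\sim\ga(1-x)/2$ as $x\ra1$. Put $\Omega=\psi\phi'-\phi\psi'$. Then $\Omega(1)=0$, $\Omega'=\psi\phi''-\phi\psi''\le0$ and $\Omega'\sim-\ga(1-x)$. Hence $\Omega$ is positive and non-increasing on $(0,1)$, and $\Omega\sim\ga(1-x)^2/2$. All the assertions now follow from the formulas $g=\Omega/\psi$ and $g'=\Omega'-\psi'\Omega/\psi$.
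\end{proof}

For $y\ge0$ let $Y(s)=Y(s;y,t)$, $0\le s\le t$, be the solution of
\be \label{B2}
\frac{dY}{ds}=\kappa_0-\kappa(s)-H(Y),\qquad Y(t)=y .
\ee
It is unique because $H$ decreases, and $Y(s)>0$ for $s<t$ because the velocity at $Y=0$ is $-\kappa(s)<0$. We have
\be \label{C2}
W(y,t)=e^{t-s}W(Y(s),s),\qquad \frac{\pa Y(s)}{\pa y}=\exp\Big[-\int_s^tg(Y(s'))\,ds'\Big]\le1,
\ee
the second identity holding for $y>0$. As in \cite{cn} we set
\be \label{D2}
u(t)=\exp\int_0^t[\kappa(s)-\kappa_0]\,ds,\qquad v(t)=\int_0^tu(s)\,ds .
\ee
Note that $u(t)\ge e^{-(t-s)}u(s)$ for $s\le t$. Note also that $w(x,t)\le1/x$, by (\ref{B1}) and monotonicity. The next lemma is essentially contained in Lemmas 2.1, 2.3 and Corollary 6.1 of \cite{cn}.

\begin{lem}
For $0\le s\le t$ one has
\be \label{E2}
u(t)e^y+c_1[v(t)-v(s)]\le u(s)e^{Y(s)}\le u(t)e^y+c_2[v(t)-v(s)] .
\ee
The continuous increasing function $P(t)=Y(0;0,t)$ satisfies
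\be \label{F2}
\int_{x(P(t))}^1w_0(x)\,dx\le e^{-(1-\kappa_0)t},
\ee
and $P(t),v(t)\ra\infty$ as $t\ra\infty$. Finally $m=1/w(0,t)\in(0,1)$ satisfies
\be \label{G2}
\frac{m}{\psi(0)(1-m)}\le\kappa(t)\le\frac{m+\phi(m)}{\psi(m)} .
\ee
\end{lem}
\begin{proof}
The derivative of $u(s)e^{Y(s)}$ is $-u(s)e^{Y}H(Y)$, so (\ref{E2}) follows from Lemma 2.1. In the $x$ variable, the map from the position at time $t$ to the position at time $0$ has derivative $\exp[-\int_0^t(\phi'-\kappa\psi')\,ds]\le e^{\kappa_0t}$. Changing variables in (\ref{B1}) gives (\ref{F2}), whence $P(t)\ra\infty$. Then $u+c_2v\ra\infty$ by (\ref{E2}), and $v\ra\infty$ since $v(t+1)\ge v(t)+u(t)/e$.

Let $X$ be a random variable which exceeds $x$ with probability $w(x,t)/w(0,t)$. Its mean is $\langle X\rangle=m$, and $\kappa(t)=\langle X+\phi(X)\rangle/\langle\psi(X)\rangle$ by (\ref{F1}). Now (\ref{G2}) follows from $\phi\ge0$, $\psi(x)\le\psi(0)(1-x)$ and Jensen's inequality.
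\end{proof}

Thus a positive lower bound on $\kappa(t)$ is equivalent to an upper bound on $w(0,t)$, and an upper bound on $\kappa(t)$ is equivalent to a bound $w(0,t)\ge1+c$ with $c>0$.

The following smoothing lemma is of a type well known in extreme value theory \cite{bdh,bgt}.

\begin{lem}
The data $w_0$ has index $\theta$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\theta>0$ and $w_0$ is regularly varying with exponent $1/\theta$;
\item[(b)] $\theta=0$ and $w_0$ is of Gumbel type, that is $\lim_{x\ra1}w_0(x+zf(x))/w_0(x)=e^{-z}$ for some positive function $f$ and all $z\ge0$;
\item[(c)] (\ref{U1}) holds and $\theta=1/\beta_0-1$.
\end{enumerate}
If $\beta_0<1$ then (c) implies (a).
\end{lem}
\begin{proof}
Let $\zeta(a)=\inf\{x:w_0(x)\le e^{-a}\}$. In each case there is $F(a)>0$ such that
\be \label{H2}
\lim_{a\ra\infty}\frac{\zeta(a+z)-\zeta(a)}{F(a)}=\int_0^ze^{-\theta z'}dz',\qquad 0\le z\le1 .
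\ee
In cases (a) and (b) this follows from monotonicity, with $F=\theta(1-\zeta)$ and $F=f(\zeta)$ respectively. In case (c) put $f(x)=\int_x^1w_0\,dx'/w_0(x)$, so that $f'=\beta-1$ and $-w_0'/w_0=\beta/f$. For large $a$ we then have $\zeta'=f(\zeta)/\beta$, and $d\log f(\zeta)/da=1-1/\beta\ra-\theta$. This gives (\ref{H2}) with $F=f(\zeta)/\beta_0$. If $\beta_0<1$ we also get $-(1-x)w_0'/w_0\ra1/\theta$, which implies (a).

Let $\chi\in C_c^\infty(0,1)$ be a probability density and $\tilde\zeta(a)=\int\zeta(a+z)\chi(z)\,dz$. Placing the derivatives on $\chi$ and using (\ref{H2}), we find $\tilde\zeta'/F\ra c$ and $\tilde\zeta''/F\ra-\theta c$, where $c=\int e^{-\theta z}\chi(z)\,dz>0$. Define $r$ near $x=1$ by $r(\tilde\zeta(a))=\tilde\zeta'(a)$, and extend it to a positive $C^1$ function on $[0,1)$. Then $r\ra0$ and $r'=\tilde\zeta''/\tilde\zeta'\ra-\theta$. For large $a$ the quantity $\int_0^{\tilde\zeta(a)}dx/r-a$ is constant, and $e^{-a-1}\le w_0(\tilde\zeta(a))\le e^{-a}$. Hence (\ref{H1}) holds.
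\end{proof}

Suppose that $w_0$ has index $\theta$, and put $D_0(y)=r(x)/\psi(x)$. Then $D_0\ra\theta$ and $D_0'=r'-\psi'D_0\ra0$ as $y\ra\infty$. For $y>0$ define
\be \label{I2}
D(y,t)=D_0(Y(0))\exp\int_0^tg(Y(s))\,ds .
\ee
By (\ref{H1}) and (\ref{C2}) there is a constant $C_0$ such that for all $y_1,y_2>0$ and $t\ge0$,
\be \label{J2}
\Big|\log\frac{W(y_1,t)}{W(y_2,t)}-\int_{y_1}^{y_2}\frac{dy}{D(y,t)}\Big|\le C_0 .
\ee
The distortion estimates we need all come from the following identity.

\begin{lem}
One has $0\le D(y,t)-D_0(Y(0))\le D(y,t)$ and
\be \label{K2}
\frac{\pa D(y,t)}{\pa y}=D_0'(Y(0))-\sigma(y,t)\,[D(y,t)-D_0(Y(0))],
\ee
where $\sigma(y,t)$ is a weighted average of $-g'/g$ over the path $Y(s)$, $0\le s\le t$. As $t\ra\infty$ one has $D_0(Y(0))\ra\theta$ and $D_0'(Y(0))\ra0$, uniformly in $y$.
\end{lem}
\begin{proof}
The inequalities follow from $g>0$. By (\ref{C2}), (\ref{I2}) we have $D(y,t)\,\pa Y(s)/\pa y=D(Y(s),s)$. Differentiating (\ref{I2}) therefore gives
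\[
\frac{\pa D(y,t)}{\pa y}=D_0'(Y(0))+\int_0^tg'(Y(s))D(Y(s),s)\,ds .
\]
The positive weight $g(Y(s))D(Y(s),s)$ is the derivative of $s\ra D(Y(s),s)$, so its integral is $D(y,t)-D_0(Y(0))$. This proves (\ref{K2}). The limits hold because $Y(0)\ge P(t)$.
\end{proof}

\section{Weak Global Stability}
In this section we prove Theorem 1.1. In the two lemmas we assume that $w_0$ has index $\theta\ge0$. Constants may depend on the solution.

\begin{lem}
One has $\sup_tw(0,t)<\infty$, and $\inf_tW(y,t)>0$ for every $y\ge0$. Furthermore
\be \label{A3}
\lim_{y\ra\infty}\ \inf_{0\le s\le t<\infty}Y(s;y,t)=\infty .
\ee
\end{lem}
\begin{proof}
Fix $\del$ with $0<\del\le\min\{\kappa_0/2,c_1/e\}$. Call $t$ a {\it record time} if
\be \label{B3}
u(s)+\del v(s)\le u(t)+\del v(t)\quad\text{for }0\le s\le t .
\ee
The record times form a closed set, which is unbounded since $v\ra\infty$.

Let $t>0$ be a record time. The derivative of $u+\del v$ at $t$ is non-negative, so $\kappa(t)\ge\kappa_0-\del\ge\kappa_0/2$. By (\ref{G2}) we have $w(0,t)\le M$ for a constant $M$, and then (\ref{B1}) gives $w(1/(2M),t)\ge1/2$. Choose $y_1\in(0,1]$ with $x(2y_1)\le1/(2M)$. By (\ref{J2}),
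\[
\int_{y_1}^{2y_1}\frac{dy}{D(y,t)}\le\log(2M)+C_0 .
\]
Hence there is a constant $d_1>0$ such that $D(\cdot,t)\ge d_1$ at some point of $[y_1,2y_1]$. Next, (\ref{E2}) and (\ref{B3}) imply
\be \label{C3}
e^{Y(s)}\ge\frac{u(t)e^y+c_1[v(t)-v(s)]}{u(t)+\del[v(t)-v(s)]}\ge\min\{e^y,c_1/\del\} .
\ee
Thus paths ending at $y\ge y_1$ lie in $[y_1,\infty)$, where $g'/g$ is bounded. Lemma 2.4 then gives $|\pa D/\pa y|\le CD+o(1)$ for $y\ge y_1$, where $o(1)\ra0$ uniformly in $y$ as $t\ra\infty$. By Gronwall's inequality, for each $L\ge2$ we have $D\ge d_1e^{-CL}/2$ on $[y_1,L]$ at all large record times. Using (\ref{J2}) again, we conclude that
\be \label{D3}
W(L,t)\ge c(L)>0\quad\text{at all sufficiently large record times }t .
\ee

Now let $t$ be arbitrary, and let $t_1$ be the last record time in $[0,t]$. Then $t_1\ra\infty$ as $t\ra\infty$, and the maximum of $u+\del v$ over $[0,t]$ is attained at $t_1$. In particular $u(t)+\del[v(t)-v(t_1)]\le u(t_1)$. The upper bound in (\ref{E2}) now gives $e^{Y(t_1;y,t)}\le e^y+c_2/\del$. From (\ref{C2}), (\ref{D3}) we obtain
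\be \label{E3}
W(y,t)\ge c(y,\del)\,e^{t-t_1}\quad\text{for large }t,
\ee
with $c(y,\del)>0$. This proves that $\inf_tW(y,t)>0$. Since $W(1,t)\le1/x(1)$, it also shows that $t-t_1$ is bounded by a constant $T_\del$. As $w(0,t)\le e^{t-t_1}w(0,t_1)$, it follows that $w(0,t)$ is bounded.

Finally $u(t_1)\le e^{T_\del}u(t)$, so $u(s)\le e^{T_\del}u(t)+\del[v(t)-v(s)]$ whenever $s\le t$. Arguing as in (\ref{C3}) we get $e^{Y(s)}\ge\min\{e^{y-T_\del},c_1/\del\}$. Since $\del$ can be arbitrarily small, (\ref{A3}) follows.
\end{proof}

\begin{lem}
There are constants $L,C,t_0$ and a function $\ve(t)$ tending to $0$ as $t\ra\infty$, such that
\be \label{F3}
|D(y,t)-\theta|\le Ce^{-y/2}+\ve(t)\quad\text{for }y\ge L,\ t\ge t_0 .
\ee
\end{lem}
\begin{proof}
By (\ref{A3}) and Lemma 2.1 we can choose $L$ so that all paths ending at $y\ge L$ lie in a region where $g\le1$ and $1/2\le-g'/g\le2$. For $y\ge L$ the identity (\ref{K2}) then reads $\pa D/\pa y=-\sigma(D-\theta)+o(1)$, with $1/2\le\sigma\le2$. Setting $d(t)=|D(L,t)-\theta|$ and integrating in $y$, we obtain
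\be \label{G3}
e^{-2(y-L)}d(t)-\ve(t)\le|D(y,t)-\theta|\le e^{-(y-L)/2}d(t)+\ve(t),\qquad y\ge L,
\ee
where $\ve(t)\ra0$. Choose $t_0$ so that $\ve(t)\le1$ for $t\ge t_0$. It remains to bound $d(\cdot)$.

Let $y>0$ and $\hat Y=Y(t;y,t+T)$, so that $W(\hat Y,t)=e^{-T}W(y,t+T)$. By Lemma 3.1 the function $\log W(y,\cdot)$ is bounded. Hence (\ref{J2}) gives
\be \label{H3}
\Big|\int_y^{\hat Y}\frac{dy'}{D(y',t)}-T\Big|\le C(y)\quad\text{for all }t,T\ge0 .
\ee
Take $y=L$ and $T=C(L)+1$. Then the integral is at least $1$, and in particular $\hat Y>L$. Since $D(L,t+T)\le e^TD(\hat Y,t)$, the upper bound in (\ref{G3}) yields
\[
d(t+T)\le C+e^{T-(\hat Y-L)/2}d(t),\qquad t\ge t_0 .
\]
Define $R$ by $e^{T-R/2}=1/2$. By the lower bound in (\ref{G3}) there is a constant $K$ such that $d(t)\ge K$ implies $D(\cdot,t)>R$ on $[L,L+R]$. In that case $\hat Y>L+R$. Therefore $d(t+T)\le C+\max\{e^TK,d(t)/2\}$ for all $t\ge t_0$. Since $d(\cdot)$ is continuous, it is bounded.
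\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Let $w_0$ have index $\theta$. The lower bound on $\kappa(\cdot)$ follows from Lemma 3.1 and (\ref{G2}). By (\ref{J2}), (\ref{F3}) we have $W(y,t)\le Ce^{-cy}$ for $t\ge t_0$, with $c>0$. Hence there is $x_2\in(0,1)$ with $w(x_2,t)\le1/2$ for $t\ge t_0$. Then (\ref{B1}) implies $w(0,t)\ge(1+x_2)/(2x_2)>1$, and (\ref{G2}) gives the upper bound on $\kappa(\cdot)$.

Let $\ve>0$. By (\ref{A3}), (\ref{F3}) we can fix $y$ and $t_\ve$ so that $H\le\ve$ on all paths ending at $y$, and $|D(y',t)-\theta|\le\ve$ for $y'\ge y$, $t\ge t_\ve$. For $T>C(y)$ and $t\ge t_\ve$, the estimate (\ref{H3}) then gives $|\hat Y-y-\theta T|\le\ve T+C_\ve$. On the other hand (\ref{B2}) gives
\[
0\le\hat Y-y-\int_t^{t+T}[\kappa(s)-\kappa_0]\,ds\le\ve T .
\]
Thus $|\int_t^{t+T}(\kappa-\kappa_*)\,ds|\le2\ve T+C_\ve$. Since $\kappa(\cdot)$ is bounded, the same holds for all $t\ge0$ with a larger $C_\ve$. This proves (\ref{K1}).

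Now let $w_0$ be arbitrary, let $\theta>0$, and put $\ell(y)=-\log W(y,0)$. From $w(0,t)\ge1$, $W(1,t)\le1/x(1)$ and $Y(0;1,t)\le P(t)+1$ we get
\[
\ell(P(t))\le t\le\ell(P(t)+1)+C .
\]
Condition (\ref{L1}) says that $\ell(y)/y\ra1/\theta$. Since $P$ is continuous and tends to infinity, this is equivalent to $P(t)/t\ra\theta$. By (\ref{E2}) it is therefore equivalent to $t^{-1}\log(u+v)\ra\theta$. Condition (\ref{J1}) says that $t^{-1}\log u\ra\theta$, and this clearly implies $t^{-1}\log(u+v)\ra\theta$.

Conversely, suppose $t^{-1}\log(u+v)\ra\theta$. Since $v(t+1)\ge[u(t)+v(t)]/e$, we have $t^{-1}\log v\ra\theta$. For $0<\ve<1$ and large $t$ it follows that
\[
v(t)/2\le v(t)-v(t-\ve t)\le\ve te^{\ve t}u(t) .
\]
Hence $\liminf t^{-1}\log u\ge\theta-\ve$, and (\ref{J1}) follows.
\end{proof}

\section{Strong Global Stability below the threshold}
In this section $w_0$ is regularly varying with exponent $p=1/\theta$. We extend $H$ to $\R$ by setting $H(y)=\kappa_0$ for $y<0$, and define
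\be \label{A4}
\Phi(y)=\int_0^y\frac{dy'}{\theta+H(y')} .
\ee
For $y\ge0$ this is the function $a(x)$ of (\ref{G1}). By Lemma 2.1 the limit $c_*=\lim_{y\ra\infty}[py-\Phi(y)]$ is finite. We shall first describe the large time limits of the solution by means of one bounded function of time. Then, as is often done for delay equations, we compare the supremum of this function with its infimum.

\begin{lem}
Every sequence $t_n\ra\infty$ has a subsequence along which $W(y,t_n+t)$ converges, for all $y\ge0$ and $t\in\R$, to a function
\be \label{B4}
\bar W(y,t)=\exp\Big\{-p\Big[y+\xi(t)+\int_{-\infty}^tH(Y(s))\,ds\Big]\Big\}
\ee
which satisfies (\ref{B1}). Here $\xi$ is bounded and Lipschitz on $\R$, and $Y(\cdot)$ solves
\be \label{C4}
\frac{d}{ds}[Y(s)+\xi(s)]=-\theta-H(Y(s)),\quad s\le t,\qquad Y(t)=y .
\ee
\end{lem}
\begin{proof}
Theorem 1.1 applies by Lemma 2.3. From (\ref{K1}), (\ref{B2}) we obtain
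\be \label{D4}
Y(s;y,t)\ge y+\theta(t-s)/2-C .
\ee
Hence $Y(0)=y+\log u(t)+J(y,t)$, where $J=\int_0^tH(Y(s))\,ds$ is uniformly bounded. Regular variation means that $\ell(y)=-\log W(y,0)$ satisfies $\ell(y+z)-\ell(y)\ra pz$ as $y\ra\infty$. By monotonicity this holds locally uniformly in $z$. For large $t$ put $\xi_0(t)=\theta[\ell(\log u(t))-t]$. As $t\ra\infty$ we then have, locally uniformly in $y$ and $\tau$,
\begin{align*}
-\log W(y,t)&=p[y+\xi_0(t)+J(y,t)]+o(1),\\
\xi_0(t+\tau)-\xi_0(t)&=\int_t^{t+\tau}[\kappa(s)-\kappa_*]\,ds+o(1).
\end{align*}
The first relation with $y=0$ shows that $\xi_0$ is bounded. The second shows that a subsequence of $\xi_0(t_n+\cdot)$ converges locally uniformly to a bounded Lipschitz function $\xi$. The shifted characteristics are uniformly Lipschitz, and any limit of them solves (\ref{C4}). That problem has only one solution since $H$ decreases, so the characteristics converge. Now (\ref{B4}) follows from (\ref{D4}) and dominated convergence. Since $w$ is bounded, (\ref{B1}) is preserved in the limit.
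\end{proof}

\begin{lem}
If $\theta\ge\kappa_0$ then $\bar W(y,t)=w_*(x(y))$ for all $y$ and $t$.
\end{lem}
\begin{proof}
Fix $(y,t)$ and a constant $z$. Let $\eta(s)=Y(s)+\xi(s)-z$, and consider
\[
F(s)=\Phi(\eta(s))-p\Big[Y(s)+\xi(s)+\int_{-\infty}^sH(Y(s'))\,ds'\Big],\qquad s\le t.
\]
As $s\ra-\infty$ we have $Y(s)\ra\infty$, and so $F(s)\ra-pz-c_*$. By (\ref{C4}),
\[
F'(s)=1-\frac{\theta+H(Y(s))}{\theta+H(\eta(s))} .
\]
If $z=z_-=\inf\xi$ then $\eta\ge Y$ and $F'\le0$. If $z=z_+=\sup\xi$ then $F'\ge0$. Since $F(t)=\Phi(\eta(t))+\log\bar W(y,t)$, we conclude that
\be \label{E4}
-pz_+-\Phi(y+\xi(t)-z_+)\le\log\bar W(y,t)+c_*\le-pz_--\Phi(y+\xi(t)-z_-) .
\ee

Let $\Delta=z_+-z_-$ and $I(z)=\int_0^1\exp[-\Phi(y(x)+z)]\,dx$. We exponentiate (\ref{E4}) and integrate with respect to $x$, using (\ref{B1}). Letting $\xi(t)$ approach $z_-$ in the first inequality and $z_+$ in the second, we get
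\[
e^{-pz_+}I(-\Delta)\le e^{c_*}\le e^{-pz_-}I(\Delta),\qquad\text{so}\quad I(-\Delta)\le e^{p\Delta}I(\Delta) .
\]
Now $\Phi'\ge1/\kappa_*$, with strict inequality on $(0,\infty)$. If $\Delta>0$ it follows that $I(-\Delta)>e^{2\Delta/\kappa_*}I(\Delta)$. Then $2/\kappa_*<p$, which is the same as $\theta<\kappa_0$. Hence $\Delta=0$, and (\ref{E4}) shows that $\bar W$ is a constant multiple of $e^{-\Phi}$. The constant is determined by (\ref{B1}).
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
By Lemmas 4.1 and 4.2, $w(\cdot,t)\ra w_*$ pointwise. The convergence is uniform because the functions are monotone and $w_*$ is continuous on $[0,1]$. Since $\phi',\psi'$ are integrable, (\ref{F1}) gives $\kappa(t)\ra\kappa_*$.

Suppose (\ref{U1}) holds, so that $\ell'(y)\ra p$. By (\ref{C2}) the function $\rho=-\pa\log W/\pa y$ equals $\ell'(Y(0))\exp[-\int_0^tg(Y(s))\,ds]$. Given a small $\ve>0$, choose $t_\ve$ so that $|\kappa(s)-\kappa_*|\le\ve$ for $s\ge t_\ve$. The integral over $[0,t_\ve]$ tends to $0$ as $t\ra\infty$, by (\ref{D4}). On $[t_\ve,t]$ we take $Y$ as the variable of integration, using $|dY/ds+\theta+H(Y)|\le\ve$. It follows that $\int_0^tg(Y(s))\,ds\ra\log[1+H(y)/\theta]$, and so $\rho(y,t)\ra1/[\theta+H(y)]\ge1/\kappa_*$, uniformly in $y$. The uniform convergence of the beta function now follows from
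\[
\beta(x(y),t)=\rho(y,t)\int_y^\infty\frac{\psi(x(y'))}{\psi(x(y))}\exp\Big[-\int_y^{y'}\rho(y'',t)\,dy''\Big]\,dy' ,
\]
in which the ratio of the values of $\psi$ is at most $1$.
\end{proof}

\section{The Unstable Case}
Throughout this section $\phi,\psi\in C^2[0,1]$ and $\theta\ge0$. The function $V=\kappa_*\psi-\phi=\psi(\theta+H)$ is convex and strictly decreasing, with $V(1)=0$ and $V'(1)=-\theta$. We use the variable $a=a(x)=\Phi(y)$ of (\ref{G1}), (\ref{A4}), so that $dx/da=V$. Define
\be \label{A5}
q(a)=\frac{\psi(x)}{V(x)}=\frac1{\theta+H(y)},\qquad \mu(a)=V(x)w_*(x),\qquad a\ge0 .
\ee
The derivative $q'=g/(\theta+H)$ is positive and bounded. The function $\mu$ is a probability density and $e^a\mu(a)$ strictly decreases, whence $\int_a^\infty\mu\le e^{-a}$. A positive, strictly decreasing, integrable function on $[0,\infty)$ has a positive sine transform at every positive frequency. Therefore
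\be \label{B5}
\int_0^\infty e^{\la a}\mu(a)\,da\ne0\quad\text{for }0\le\Re\la<1 .
\ee
For $\tau\ge0$ and $\Re\la>0$ put
\be \label{C5}
k(\tau)=\int_0^\infty q(a+\tau)\mu(a)\,da,\qquad E(\la)=k(0)+\int_0^\infty e^{-\la\tau}k'(\tau)\,d\tau .
\ee
Equivalently $E(\la)=\la\int_0^\infty e^{-\la\tau}k(\tau)\,d\tau$. We shall see that $E$ is the characteristic function of the linearization about $w_*$.

\begin{lem}
For $b\in\cU$ the data (\ref{P1}) satisfies (\ref{U1}) with $\beta_0=1/(1+\theta)$, and also (\ref{X1}). It generates a unique global solution. For each $T$ there is a constant $C_T$ such that any two of these solutions satisfy
\be \label{D5}
\kappa_i(t)\le C_T,\quad |\kappa_1(t)-\kappa_2(t)|\le C_T\|w_1(\cdot,0)-w_2(\cdot,0)\|_\infty,\qquad 0\le t\le T .
\ee
\end{lem}
\begin{proof}
If $\beta_*$ is the beta function of $w_*$ then $\beta(x,0)=\beta_*(x)[1+O(e^{-a})]$. From $(Vw_*)'=(V'-1)w_*$ we get
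\[
\frac1{\beta_*(x)}-1=\int_x^1|V'|w_*\,dx'\Big/\int_x^1w_*\,dx' ,
\]
which tends to $\theta$ as $x\ra1$. This proves (\ref{U1}), and also (\ref{X1}) when $\theta>0$. If $\theta=0$ then $|V'|$ is comparable to $1/(1+a)$, and $[a,a+1]$ carries at least a fraction $1-1/e$ of $\int_a^\infty\mu$. Hence $1/\beta_*-1\ge c/(1+a)$, and (\ref{X1}) holds again.

The functions $W(\cdot,0)$ are Lipschitz in $y$, uniformly for $b\in\cU$. Take any two positive continuous functions $\kappa_1,\kappa_2$. Since $H$ decreases, their characteristics satisfy $|Y_1(0)-Y_2(0)|\le\int_0^t|\kappa_1-\kappa_2|\,ds$. The corresponding solutions of (\ref{A1}) therefore obey
\[
\|w_1(\cdot,t)-w_2(\cdot,t)\|_\infty\le e^t\Big[\|w_1(\cdot,0)-w_2(\cdot,0)\|_\infty+C\int_0^t|\kappa_1-\kappa_2|\,ds\Big] .
\]
The equation $\kappa=\cB[w]/\cA[w]$ is equivalent to (\ref{B1}). By the contraction principle it has a unique solution for as long as $\cA[w]=\int\psi\,(-dw)$ stays away from $0$. Since $Y(0)\ge y-\kappa_0t$, there is $x_T<1$, independent of $b$, with $w(x_T,t)\le1/2$ for $t\le T$. As $w(0,t)\ge1$, this gives $\cA[w]\ge\psi(x_T)/2$. Global existence follows, and (\ref{D5}) is a consequence of Gronwall's inequality.
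\end{proof}

For positive integers $j,N$ let $S(j,N)$ be the set of $b\in\cU$ for which $|\kappa(t)-\kappa_*|\le1/j$ for all $t\ge N$. It is closed by (\ref{D5}). As before we write $\rho=-\pa\log W/\pa y$.

\begin{lem}
(a) As $j\ra\infty$ one has $w(\cdot,t)\ra w_*$ uniformly on $[0,1]$, and $\rho(\cdot,t)\ra q(\Phi(\cdot))$ locally uniformly on $[0,\infty)$. The convergence is uniform with respect to $N$, $b\in S(j,N)$ and $t\ge N+j$.

(b) Let $\ga_0>0$. There are constants $C,j_0$ with the following property. For $j\ge j_0$ and $N\ge1$ there exist $T\ge N+j$ and $C_N$ such that, for $b_1,b_2\in S(j,N)$, $y\ge0$ and $t\ge T$,
\be \label{E5}
[W_1(y,t)+W_2(y,t)]\,\rho_1(Y_2(s;y,t),s)\le
\begin{cases}Ce^{\ga_0(t-s)},&N\le s\le t,\\ C_Ne^{\ga_0t},&0\le s\le N.\end{cases}
\ee
\end{lem}
\begin{proof}
We take $r=V$ in (\ref{H1}), so that $D_0=\theta+H$. Then
\be \label{F5}
\rho(y,t)D(y,t)=1+b'(\Phi(Y(0)))\in[1/2,3/2] .
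\ee
By (\ref{F2}) we have $P(t)\ra\infty$ uniformly in $b$, so $\rho D\ra1$ uniformly as $t\ra\infty$. Lemmas 2.1 and 2.4 give a constant $C_*\ge1$, depending only on $\phi,\psi$, such that $|\pa\log D/\pa y|\le C_*$ everywhere.

Let $j\ge2/\kappa_*$ and $t\ge N$. By (\ref{G2}) we have $1+c\le w(0,t)\le C$, with constants independent of $j,N,b$. It follows that $D(0,t)$ also lies between two positive constants. Indeed, by (\ref{F5}) and the bound on $\pa\log D/\pa y$, the integral $\int_0^1w\,dx$ would be close to $w(0,t)$ if $D(0,t)$ were large, and close to $0$ if $D(0,t)$ were small. Either contradicts (\ref{B1}).

(a) Take $b_j\in S(j,N_j)$ and $t_j\ge N_j+j$, and shift time by $t_j$. Along characteristics the derivatives of $\log D$ and $\log W$ are $g$ and $1$. Hence both functions are bounded and Lipschitz on compact subsets of $[0,\infty)\times\R$, uniformly for large $j$. Along a subsequence $W$ and $\rho$ then converge locally uniformly, to $\bar W$ and $-\pa\log\bar W/\pa y$ say. The limit is a solution with $\kappa\equiv\kappa_*$, for which $\Phi(y)+t$ is constant on characteristics. Thus $\bar W(y,t)=w_*(x)F(\Phi(y)+t)$, where $F$ is continuous, and $F$ is bounded because $\bar W(0,\cdot)$ is. Now (\ref{B1}) becomes
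\[
\int_0^\infty[F(a+t)-1]\mu(a)\,da=0,\qquad t\in\R .
\]
By Wiener's theorem \cite[Chapter 9]{r}, the translates of an integrable function whose Fourier transform has no zeros span a dense subspace of $L^1(\R)$. In view of (\ref{B5}) we get $F\equiv1$. This proves (a), the convergence of $w$ being uniform by monotonicity.

(b) If $\theta>0$ then $D\ge\theta$, so $\rho\le2/\theta$ and (\ref{E5}) is clear. Suppose $\theta=0$. Choose $L$ so that $g'\le0$ on $[L,\infty)$ and $C_*H(L)\le\min\{1/4,\ga_0/2\}$, and let $1/j<H(L)$. For $s\ge N$ the velocity in (\ref{B2}) is negative at $Y=L$, so a path ending at $y\ge L$ lies in $[L,\infty)$ for $N\le s\le t$. For $s\le N$ we have $Y(s)\ge P(t)-C_N$ by (\ref{D5}). This exceeds $L$ for $t\ge T$ if $T\ge N+j$ is large enough. Lemma 2.4 now shows that $D(\cdot,t)$ decreases on $[L,\infty)$ for $t\ge T$.

By (a) we have $D(L,t)\le2H(L)\le1/(2C_*)$ if $j$ is large. Hence $\rho\ge C_*$ on $[L,\infty)$, and $W_i(y,t)\le Ce^{-C_*y}$ for $t\ge T$. For $N\le s\le t$ we also have
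\[
\rho_1(y',s)\le Ce^{C_*y'},\qquad Y_2(s)\le y+L+2H(L)(t-s) .
\]
These bounds give the first case of (\ref{E5}). For $s\le N$ we use instead $Y_2(s)\le Y_2(N)+C_N$ and $\rho_1(y',s)\le2/H(Y_1(0;y',s))\le C_Ne^{y'}$.
\end{proof}

\begin{proposition}
If $E(\la_0)=0$ for some $\la_0$ with $0<\Re\la_0<1$, then $w_*$ is generically unstable.
\end{proposition}
\begin{proof}
By Baire's theorem it is enough to find $j$ such that $S(j,N)$ has empty interior for every $N$. Suppose instead that for every $j$ some $S(j,N)$ has an interior point $b_1$, which we may take in the interior of $\cU$. We shall perturb $b_1$ by a distant bump, and show that the bump must excite the mode $e^{\la_0t}$.

Fix $0<\ga_0<\ga_1<\Re\la_0<\ga_2<1$ so that $E$ has no zeros on the lines $\Re\la=\ga_1,\ga_2$. By the Riemann-Lebesgue lemma $|E|$ is bounded below on these lines. Fix a real $\chi\in C_c^\infty(0,1)$ with $\int e^{-\la_0a}\chi(a)\,da\ne0$. For large $j$ let $T$ be as in Lemma 5.2, and set
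\[
b_2(a)=b_1(a)+\eta\chi(a-n) .
\]
Here $n\ge T+j$ will be chosen large depending on $j$ and $T$. After that, $\eta\in(0,1/j)$ is chosen so small that $b_2\in S(j,N)$. Below, $C$ does not depend on $j$, and $C_T$ does not depend on $n,\eta$. We have $Z_{b_2}/Z_{b_1}=1+O(\eta e^{-n})$, and the two initial data differ by $O(\eta e^{-n})$. Writing $\del\kappa=\kappa_2-\kappa_1$, we get from (\ref{D5}) that
\be \label{G5}
|\del\kappa(s)|\le C_T\,\eta e^{-n},\qquad 0\le s\le T .
\ee

We first derive a Volterra equation for $\del\kappa$. Let $W_3(y,t)=e^tW_1(Y_2(0),0)$ be the first initial data transported by $\kappa_2$. Differentiating $\log W_1(Y_2(s),s)$ with respect to $s$ gives
\be \label{H5}
\log\frac{W_1(y,t)}{W_3(y,t)}=\int_0^t\rho_1(Y_2(s),s)\,\del\kappa(s)\,ds ,
\ee
while (\ref{P1}) gives
\be \label{I5}
\frac{W_3(y,t)}{W_2(y,t)}=\frac{Z_{b_2}}{Z_{b_1}}\exp\big[\eta\chi\big(\Phi(Y_2(0))-n\big)\big] .
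\ee
Define the linear functional $\La_t=(\kappa_1(t)\cA-\cB)/\cA[w_2(\cdot,t)]$. By (\ref{F1}) we have $\del\kappa(t)=\La_t[w_1-w_2]$. Let $\bar w=(w_1-w_3)/\log(w_1/w_3)$ be the logarithmic mean of $w_1$ and $w_3$, which lies between them. Then
\be \label{J5}
\del\kappa(t)=f(t)+\int_0^tK(t,s)\,\del\kappa(s)\,ds,
\ee
where $f(t)=\La_t[w_3-w_2]$ and $K(t,s)=\La_t[\bar w\,\rho_1(Y_2(s),s)]$.

Next we find the limits of $K$ and $f$ as $j\ra\infty$. By Lemma 5.2(a), $\La_t$ converges to $\La_*=(\kappa_*\cA-\cB)/k(0)$ uniformly for $t\ge T$; here we used $\cA[w_*]=k(0)$. If $F\in C^1[0,\infty)$ has bounded derivative, then
\be \label{K5}
k(0)\La_*[w_*F(a)]=\mu(0)F(0)+\int_0^\infty\mu'F\,da=-\int_0^\infty\mu F'\,da .
\ee
For $s\ge T$ and bounded $y$ and $t-s$, we have $\Phi(Y_2(s))-\Phi(y)\ra t-s$ uniformly. Put $K_*(\tau)=-k'(\tau)/k(0)$ for $\tau\ge0$, and $K_*(\tau)=0$ for $\tau<0$. By Lemma 5.2, bounded convergence and (\ref{K5}), the function
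\[
G_j(\tau)=\sup_{s\ge T}|K(s+\tau,s)-K_*(\tau)|,\qquad\tau\ge0,
\]
tends to $0$ pointwise and is at most $Ce^{\ga_0\tau}$. Consequently
\be \label{L5}
\lim_{j\ra\infty}\int_0^\infty e^{-\ga_1\tau}G_j(\tau)\,d\tau=0 .
\ee

To treat $f$ we write $t=n'+\tau$, where $n'=n+\log Z_{b_2}$. By (\ref{P1}) and (\ref{C2}),
\[
\Phi(Y_2(0))-n=\tau+\log[w_*(0)/W_2(y,t)]-b_2(\Phi(Y_2(0))) .
\]
For fixed $y,\tau$ this tends to $\tau+\Phi(y)$. It can lie in the support of $\chi$ only if $W_2(y,t)$ is comparable to $e^\tau$, and for $t\ge T$ this forces $\tau\le C$. From (\ref{I5}) we conclude that for $t\ge T$,
\be \label{M5}
f(t)/\eta=f_j(\tau)+O(e^{-n}),\qquad |f_j(\tau)|\le Ce^\tau\mathbf 1_{\{\tau\le C\}} ,
\ee
where by (\ref{K5}) the functions $f_j$ converge pointwise to
\[
f_*(\tau)=-\frac1{k(0)}\int_0^\infty\mu(a)\chi'(a+\tau)\,da .
\]
We set $f_j(\tau)=0$ for $n'+\tau<T$, which does not affect this convergence.

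Let $U_j(\tau)=\del\kappa(n'+\tau)/\eta$ if $n'+\tau\ge T$, and $U_j(\tau)=0$ otherwise. For $\ga\in\{\ga_1,\ga_2\}$ let $\|F\|_\ga$ be the norm of $e^{-\ga\tau}F(\tau)$ in $L^2(\R)$. Since $b_1,b_2\in S(j,N)$, each $U_j$ is bounded, and so $\|U_j\|_\ga<\infty$. By (\ref{E5}), (\ref{G5}), the range $s\le T$ contributes at most $C_T\eta e^{-n+\ga_0t}$ to the integral in (\ref{J5}). After division by $\eta$, this contribution has norm at most $C_Te^{-(1-\ga_2)n}$, and so does the error term in (\ref{M5}). We choose $n$ so that this bound is less than $1/j$. By dominated convergence $\|f_j-f_*\|_\ga\ra0$. Hence (\ref{J5}), (\ref{L5}) and Young's inequality give
\be \label{N5}
U_j-K_**U_j=f_*+e_j,\qquad \|e_j\|_\ga\le o(1)\,(1+\|U_j\|_\ga),\quad \ga=\ga_1,\ga_2 .
\ee

Under the two-sided Laplace transform, the operator on the left of (\ref{N5}) becomes multiplication by $E(\la)/k(0)$. By Plancherel's theorem $\|U_j\|_\ga\le C\|f_*+e_j\|_\ga$. It follows that $\|U_j\|_\ga$ stays bounded and $\|e_j\|_\ga\ra0$, for both values of $\ga$. The Schwarz inequality gives
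\[
\int_\R|e^{-\la_0\tau}F(\tau)|\,d\tau\le C(\|F\|_{\ga_1}+\|F\|_{\ga_2}) .
\]
We may therefore take the Laplace transform of (\ref{N5}) at $\la_0$, where the left side vanishes. Letting $j\ra\infty$ we obtain
\[
0=\int_\R e^{-\la_0\tau}f_*(\tau)\,d\tau=-\frac{\la_0}{k(0)}\int_0^1e^{-\la_0a}\chi(a)\,da\int_0^\infty e^{\la_0a}\mu(a)\,da .
\]
This contradicts (\ref{B5}) and the choice of $\chi$.
\end{proof}

\section{Completion of the Proofs of Theorems 1.3 and 1.4}
It remains to find coefficients with $\kappa_0=\varrho$ for which $E$ has a zero in the strip $0<\Re\la<1$. In the first family the feedback is close to a pure delay.

\begin{lem}
Let $\psi$ be as in Theorem 1.3 with $\psi'(1)=-1$, let $0<\theta<\kappa_0<1$, and put
\be \label{A6}
\phi(x)=\frac{\kappa_0\eta\,x(1-x)}{\eta+1-x} .
\ee
Then (\ref{D1}), (\ref{E1}) hold, and for small $\eta>0$ the function $E$ has a zero with $0<\Re\la<1$.
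\end{lem}
\begin{proof}
We have $\phi'(1)=-\kappa_0$ and $\phi''=-2\kappa_0\eta^2(1+\eta)/(\eta+1-x)^3<0$, which gives (\ref{D1}), (\ref{E1}). Let $R=\log(1/\eta)/\kappa_*$. Recall that $1-x$ is comparable to $e^{-y}$, and that $\psi(x)\sim1-x$ as $x\ra1$. As $\eta\ra0$, it follows that $H(\kappa_*Rz)$ tends to $\kappa_0$ for $0\le z<1$ and to $0$ for $z>1$. By (\ref{A4}), (\ref{A5}), $q(R\tau)$ then tends to $1/\kappa_*$ for $0\le\tau<1$ and to $1/\theta$ for $\tau>1$. Since $q$ increases, $q\le1/\theta$ and $\int_a^\infty\mu\le e^{-a}$, the function $k(R\tau)$ has the same limit. Hence
\[
E(\la/R)=\la\int_0^\infty e^{-\la\tau}k(R\tau)\,d\tau\ \ra\ \frac1{\kappa_*}\Big[1+\frac{\kappa_0}{\theta}e^{-\la}\Big]
\]
locally uniformly in $\Re\la>0$. The limit vanishes at $\la=\log(\kappa_0/\theta)+\pi i$, which has positive real part. The result follows from Hurwitz's theorem, since $R\ra\infty$.
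\end{proof}

\begin{proof}[Proof of Theorem 1.3]
Combine Lemma 6.1 with Proposition 5.1.
\end{proof}

The function (\ref{A6}) violates (\ref{O1}). The second family instead behaves like a weakly damped oscillator with a long delay. We take $\psi(x)=1-x$, and first consider the case $\theta=0$ with the piecewise quadratic function
\be \label{B6}
V(x)=\al(1-x)^2+M(x_1-x)_+^2,\qquad M=(\kappa_0-\al)/x_1^2,
\ee
where $0<\al<\kappa_0$ and $0<x_1<1$. Although $V$ is not $C^2$, formulas (\ref{G1}), (\ref{A5}), (\ref{C5}) still define $E$.

\begin{lem}
One can choose $x_1$ and $\al$ so that the function $E$ associated with (\ref{B6}) has a zero with $0<\Re\la<1$.
\end{lem}
\begin{proof}
Put $R=a(x_1)$ and $M_1=M(1-x_1)$. Primes on $q$ denote derivatives in $a$, and primes on $V$ derivatives in $x$. From $q=(1-x)/V$ and $dx/da=V$ we find, for $x\ne x_1$,
\be \label{C6}
q'=-1-qV',\qquad q''=-q'V'-(1-x)V'',\qquad q'''=(V'^2-2VV'')q' .
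\ee
Thus $q'=1$ for $a\ge R$, and $q''(R-)=-2M_1$. For $a<R$ we have $q'''=-\nu^2q'$, where $\nu^2=4\al M(1-x_1)^2$. Therefore
\be \label{D6}
q'(a)=\cos\nu(R-a)+\frac{2M_1}\nu\sin\nu(R-a),\qquad 0\le a\le R .
\ee
For $a<R$ two integrations by parts give
\[
\int_0^\infty e^{-\la\tau}q'(a+\tau)\,d\tau=\frac{\la q'(a)+q''(a)+(2M_1+\nu^2/\la)e^{-\la(R-a)}}{\la^2+\nu^2} .
\]
Consequently $E(\la)=E_1(\la)+e^{-\la R}E_2(\la)$, where
\begin{align*}
E_1(\la)&=\int_0^\infty q\mu\,da+\int_0^R\frac{\la q'+q''}{\la^2+\nu^2}\,\mu\,da+\frac1\la\int_R^\infty\mu\,da,\\
E_2(\la)&=\frac{2M_1+\nu^2/\la}{\la^2+\nu^2}\int_0^Re^{\la a}\mu\,da .
\end{align*}

Let $\al\ra0$ with $x_1$ fixed. Then $\nu\ra0$, $R\ra\infty$ and $M\ra\kappa_0/x_1^2$; in the limiting formulas $M,M_1$ denote the limiting values. Put $z=a+z_0$, where $z_0=x_1/\kappa_0$. The solution of $dx/da=V$ converges to $x=x_1-1/(Mz)$. Hence $q\ra M_1z^2+z$, and by (\ref{C6}) the first two derivatives converge as well. Also $\mu$ converges to the probability density proportional to $z^{-2}e^{-z}$ on $z>z_0$, whose expectation we denote by $\langle\cdot\rangle$. By (\ref{D6}) the functions $q''$ are uniformly bounded. So are $q(0)$, $q'(0)$ and $e^a\mu(a)$. By dominated convergence $E_1,E_2$ therefore converge, locally uniformly in $\{\Re\la<1,\ \la\ne0\}$, to functions $\bar E_1,\bar E_2$ given by
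\be \label{E6}
\frac{\la^2\bar E_1(\la)}{M_1}=\la^2\langle z^2\rangle+2\la\langle z\rangle+2+\frac{\la^2\langle z\rangle+\la}{M_1},\qquad
\frac{\la^2\bar E_2(\la)}{M_1}=2\langle e^{\la(z-z_0)}\rangle .
\ee

As $x_1\ra0$ we have $\langle z^2\rangle\sim z_0$, $\langle z\rangle\sim z_0\log(1/z_0)$ and $M_1\sim1/(\kappa_0z_0^2)$. Take $\la=i\omega$ with $\omega=z_0^{-1/2}$. Then $\omega\langle z\rangle\ra0$, and the two expressions in (\ref{E6}) tend to $1$ and $2$ respectively. We may thus fix $x_1$ so that $|\bar E_2(i\omega)|>|\bar E_1(i\omega)|>0$.

Finally let $\al\ra0$ along a sequence for which $e^{-i\omega R}$ has a limit $\zeta$. Then
\[
E(i\omega+\la/R)\ra\bar E_1(i\omega)+\zeta e^{-\la}\bar E_2(i\omega)
\]
locally uniformly in $\Re\la>0$. The limit has zeros with real part $\log|\bar E_2(i\omega)/\bar E_1(i\omega)|>0$. Hurwitz's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
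Let $V$ be as in Lemma 6.2. The step function $V''$ is non-increasing, with values in $[2\al,2\al+2M]$. Its Bernstein polynomials share these two properties, and they converge to $V''$ except at $x_1$. Integrate them twice from $x=1$, and multiply by constants tending to $1$. This gives polynomials $V_n\ra V$ in $C^1[0,1]$ with
\[
V_n(0)=\kappa_0,\qquad V_n(1)=V_n'(1)=0,\qquad c\le V_n''\le C,\qquad V_n'''\le0,
\]
where $c,C>0$ do not depend on $n$. Then $\phi_n(x)=\kappa_0(1-x)-V_n(x)$ and $\psi(x)=1-x$ satisfy (\ref{D1}), (\ref{E1}), (\ref{O1}), and $\phi_n'(1)=-\kappa_0$. As observed in Lemma 6.1 of \cite{cn}, (\ref{Y1}) then holds too. Indeed the derivative of the function in (\ref{Y1}) equals $-(1-x)^{-2}\int_x^1(1-x')^2\phi_n'''(x')\,dx'\le0$.

For the coefficients $\phi_n,\psi$ and the parameter $\theta$ we have $\kappa_*\psi-\phi_n=\theta(1-x)+V_n$. Let $n\ra\infty$ and $\theta\ra0$ jointly. The corresponding functions $q,\mu$ converge pointwise to those of Lemma 6.2, and $\mu\le Ce^{-a}$. The first formula in (\ref{C6}) shows that $q'$ is uniformly bounded, so $q\le C(1+a)$. Hence the functions $E$ converge, locally uniformly in $\Re\la>0$, to the function $E$ of Lemma 6.2. By Hurwitz's theorem there exist $n$ and $\theta_0>0$ such that $E$ has a zero with $0<\Re\la<1$ whenever $0\le\theta\le\theta_0$. The result follows from Proposition 5.1.
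\end{proof}

\begin{rem}
Corollary 1.1 concerns the class (\ref{D1}), (\ref{E1}) as a whole. Individual equations, such as the LSW system, can be stable beyond the threshold \cite{cd}. For the subclass defined by (\ref{O1}), (\ref{Y1}) we have shown that strong global stability holds when $\beta_0\le1/2$ and can fail when $\beta_0$ is close to or equal to $1$. We have not located the threshold for that subclass, and we do not know whether the non-convergent solutions become periodic.
\end{rem}

\end{document}
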